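\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\RR}{\mathbb R}
\newcommand{\AAA}{\mathcal A}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On decision regions of threshold networks with one hidden layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, which polyhedral sets can be classified
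exactly by a threshold network with one hidden layer of unrestricted width.
The criterion is a finite system of linear inequalities on the chains of faces
of a hyperplane arrangement. In particular the problem is decidable, and
solvable in polynomial time in fixed dimension. The main step is to realize a
solution of the system by continuous odd functions, one for each flat. In the
plane we deduce a complete list of obstructions. In dimension three we show
that every strict homogeneous system of integer linear inequalities can be
encoded by a decision region.
\end{abstract}

\section{Introduction}

Every polyhedral subset of $\RR^d$ is the decision region of a threshold
network with two hidden layers. With one hidden layer, continuous functions
can be approximated on compact sets (cf.\ \cite{Cy}), but many simple
polyhedral sets cannot be classified exactly. The problem of describing those
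which can goes back to the early 1990s (e.g.\ \cite{GC,ZAW}). Its difficulty
is that a network may use any number of hyperplanes which do not appear in the
boundary of the set, and that such hyperplanes do help.

Gibson \cite{Gi} solved the problem for compact planar domains when no three
boundary lines meet. Brightwell, Kenyon and Paugam-Moisy \cite{BKP} gave local
criteria at a multiple point and at infinity. They also showed that these are
not sufficient globally, by finding a further obstruction, the critical cycle
(see also \cite{KP}). In higher dimensions there are partial results (cf.\
\cite{SGM}), and Mayoraz \cite{Ma} proved that recognition is intractable when
the dimension varies. Representing a piecewise constant function without a
final threshold is a different question, studied in \cite{KCB}. To our
knowledge, neither a general criterion nor a decision procedure for the
classification problem has been given.

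This paper provides both, without any assumption of general position. We
attach an unknown to each face of each localization of the given arrangement,
and an inequality to each chain of faces. A network exists if and only if this
system has a solution (theorem \ref{thm:main}). The result covers unbounded
and non-convex domains and any number of classes. It also computes the uniform
distance from a piecewise constant function to the networks with one hidden
layer.

We then examine the system in low dimensions. In the plane it reduces to the
kinds of obstruction considered in \cite{BKP}, provided that the line at
infinity and its points are treated like all others (theorem \ref{thm:plane}).
In dimension three, general linear systems already occur (theorem
\ref{thm:three}). All statements concern the existence of a network. We do not
estimate the least number of hidden units.

\section{Preliminaries}

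\subsection{Networks}

We identify $\RR^d$ with the hyperplane $\{x_0=1\}$ in $V=\RR^{d+1}$. A
\emph{network} with $k$ outputs is a function
\begin{equation}\label{eq:network}
  F(x)=\sum_{i=1}^m w_i\sgn\ell_i(x),
\end{equation}
where the $\ell_i$ are non-zero linear forms on $V$, $w_i\in\RR^k$ and
$\sgn 0=0$. The form $x_0$ supplies the output bias. Thus the restrictions to
$\RR^d$ are the usual threshold networks with one hidden layer, before the
output threshold is applied. A point is \emph{generic} if it lies on none of
the finitely many hyperplanes under consideration. Conditions on $F$ are
imposed at generic points only, so it makes no difference whether one uses
sign or Heaviside units.

\subsection{Arrangements and dichotomies}

Let $\AAA$ be a finite set of linear hyperplanes in $V$. Adding hyperplanes if
necessary, we assume that $\AAA$ contains the hyperplane at infinity
$\{x_0=0\}$ and that $\bigcap\AAA=0$. A \emph{flat} is an intersection of
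members of $\AAA$, including $V$ itself. For a flat $L$, let $\AAA_L$ consist
of the members containing $L$. Thus $\AAA_0=\AAA$.

The \emph{faces} of $\AAA_L$ are the non-empty sets obtained by prescribing a
sign $+$, $0$ or $-$ for each defining form. Open faces are called
\emph{chambers}. We write $\sigma\le\tau$ if $\sigma\subseteq\overline\tau$.
The smallest face of $\AAA_L$ is $L$. Each face $\tau$ is open in its linear
span $\spn\tau$, which is a flat. Moreover,
\begin{equation}\label{eq:localization}
  \rho\longmapsto\rho+\spn\tau
\end{equation}
is an order isomorphism from the faces $\rho\ge\tau$ of $\AAA_L$ onto the
faces of $\AAA_{\spn\tau}$. It forgets the signs of the forms not vanishing on
$\tau$. The \emph{open star} $\St(\tau)$ is the union of the faces
$\rho\ge\tau$. It is the open set on which these forms have the same signs as
on $\tau$.

A \emph{dichotomy} $f$ assigns a colour $f(C)\in\{1,-1\}$ to some of the
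chambers of $\AAA$ in $\{x_0>0\}$. These chambers make up its domain. We call
$f$ \emph{realizable} if there is a network with one output such that
$f(C)F(x)>0$ for all generic $x$ in every coloured chamber $C$. We always
extend $f$ by
\[
  f(-C):=-f(C).
\]
This imposes no further condition, since networks are odd functions on $V$.

\subsection{Odd functions}

Let $L\subsetneq V$ be a subspace. We call $\varphi:V\setminus L\to\RR^k$
\emph{odd along $L$} if it is continuous and
\[
  \varphi(tx+v)=\sgn(t)\,\varphi(x)\qquad\text{for all } t\ne0,\ v\in L.
\]
The following lemma is a form of the classical fact that the hemispherical
transform has dense range in the odd functions (cf.\ \cite[Section 3.4]{Gr}).
We include a proof.

\begin{lemma}\label{lem:odd}
A function which is odd along $L$ is a uniform limit of networks on
$V\setminus L$.
\end{lemma}

\begin{proof}
We may assume $k=1$ and work on $V/L=\RR^n$. The case $n=1$ is clear, so let
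$n\ge2$. Let $\mathcal N$ be the uniform closure of the networks among the
bounded functions on $\RR^n\setminus\{0\}$. By rotational symmetry there is a
constant $c>0$ with
\[
  \int_{S^{n-1}}(a\cdot u)\sgn(u\cdot x)\,du=c\,\frac{a\cdot x}{|x|}.
\]
Partition the sphere into cells of diameter at most $\delta$. The cells on
which $\sgn(u\cdot x)$ is not constant lie within distance $\delta$ of
$x^\perp$, so their total measure is $O(\delta)$, uniformly in $x$. Hence the
Riemann sums converge uniformly, and $(a\cdot x)/|x|\in\mathcal N$.

The space $\mathcal N$ is invariant under invertible linear substitutions.
For $|a|=1$ and $|t|<1$ it therefore contains
\[
  \frac{a\cdot x}{\sqrt{|x|^2+t(a\cdot x)^2}}
  =\sum_{j\ge0}\binom{-1/2}{j}t^j\Big(\frac{a\cdot x}{|x|}\Big)^{2j+1}.
\]
This power series in $t$ converges in the uniform norm, so its coefficients
lie in the closed subspace $\mathcal N$. The odd powers of linear forms span
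the odd polynomials, and these are dense in the continuous odd functions on
the sphere.
\end{proof}

\section{Chain sums}

\begin{definition}
A \emph{step} is a pair $(L,\tau)$, where $L$ is a flat and $\tau\ne L$ is a
face of $\AAA_L$. A \emph{weighting} $g$ assigns a vector in $\RR^k$ to each
step, subject only to
\[
  g(L,-\tau)=-g(L,\tau).
\]
A \emph{chain from $\sigma_0$ to $C$} is a sequence
$\gamma=(\sigma_0<\dots<\sigma_r=C)$ of faces of $\AAA$, where $C$ is a
chamber and $r\ge0$. Dimensions may be skipped. The \emph{steps of $\gamma$}
are the pairs
\[
  s_j=\big(\spn{\sigma_{j-1}},\,\sigma_j+\spn{\sigma_{j-1}}\big),
  \qquad j=1,\dots,r,
\]
and its \emph{sum} is $g(\gamma):=\sum_j g(s_j)$. The same definitions apply
to chains in $\AAA_L$.
\end{definition}

Note that a step remembers only the span of the face it starts from. In this
way, distant faces lying in a common flat share their unknowns.

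\begin{proposition}\label{pro:necessary}
For every network $F$ there is a weighting $g$ with the following property.
For each chain $\gamma$ from $0$ to a chamber $C$, there is a generic point
$x\in C$ with $g(\gamma)=F(x)$.
\end{proposition}

\begin{proof}
Write $F$ as in \eqref{eq:network}. For each step choose $v(L,\tau)\in\tau$
such that every $\ell_i$ vanishing at this point vanishes on $\spn\tau$. As
$\tau\ne-\tau$, we can do so with $v(L,-\tau)=-v(L,\tau)$. Then
\[
  g(L,\tau):=\sum_{i:\ \ell_i|_L=0}w_i\sgn\ell_i\big(v(L,\tau)\big)
\]
is a weighting.

Let $\gamma=(0=\sigma_0<\dots<\sigma_r=C)$ have steps $s_1,\dots,s_r$. Put
$L_j=\spn{\sigma_j}$ and $v_j=v(s_j)\in L_j$. For small $\delta>0$ consider
\[
  x=v_1+\delta v_2+\dots+\delta^{r-1}v_r.
\]
Let $\ell$ be one of the $\ell_i$ or a defining form of $\AAA$, and let $j$ be
the first index with $\ell|_{L_j}\ne0$. Then $\ell$ vanishes at
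$v_1,\dots,v_{j-1}$. If $\ell$ is a defining form of $\AAA$, its sign at
$v_j\in\sigma_j+L_{j-1}$ is its sign on $\sigma_j$, which is non-zero and
equals its sign on $C$. This shows $x\in C$. If $\ell=\ell_i$, then
$\ell(v_j)\ne0$ by the choice of $v_j$, so $\sgn\ell(x)=\sgn\ell(v_j)\ne0$.
This unit contributes zero to $g(s_1),\dots,g(s_{j-1})$, contributes
$w_i\sgn\ell_i(x)$ to $g(s_j)$, and does not occur in the later terms. Summing
over $i$ gives $g(\gamma)=F(x)$.
\end{proof}

\section{The realization theorem}

We can now state the criterion.

\begin{theorem}\label{thm:main}
For each chamber $C$ of $\AAA$ let $K_C\subseteq\RR^k$ be an open convex set.
The following are equivalent:
\begin{enumerate}
\item There is a network $F$ with $F(x)\in K_C$ for all $C$ and all generic
  $x\in C$.
\item There is a weighting $g$ with $g(\gamma)\in K_C$ for all $C$ and all
  chains $\gamma$ from $0$ to $C$.
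\end{enumerate}
\end{theorem}

For chambers outside the domain of interest one takes $K_C=\RR^k$. For
classification into $k$ classes by the largest output, one takes
$K_C=\{y:y_i>y_j\text{ for all }j\ne i\}$ if $C$ has class $i$.

The proof rests on a converse to proposition \ref{pro:necessary}. Let $P_g(C)$
denote the convex hull of the sums of all chains from $0$ to $C$.

\begin{theorem}\label{thm:sum}
For every weighting $g$ there are functions $\varphi_L$, one for each flat
$L\ne V$, such that $\varphi_L$ is odd along $L$ and
\[
  \sum_L\varphi_L(x)\in P_g(C)
\]
for all chambers $C$ and all $x\in C$.
\end{theorem}

We prove this in section \ref{sec:sum}, and first draw the conclusions.

\begin{proof}[Proof of theorem \ref{thm:main}]
Proposition \ref{pro:necessary} shows that (a) implies (b). Assume (b). Each
of the finitely many polytopes $P_g(C)$ lies in the open set $K_C$. Hence so
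does its $\varepsilon$-neighbourhood, for some $\varepsilon>0$. By lemma
\ref{lem:odd}, there is a network which differs from the function
$\sum_L\varphi_L$ of theorem \ref{thm:sum} by less than $\varepsilon$ on all
chambers. This network satisfies (a).
\end{proof}

For dichotomies the criterion has a purely combinatorial form. It is analogous
to the asummability criterion for Boolean threshold functions (cf.\
\cite{El}). Call a non-empty finite family of chains, with repetitions
allowed, \emph{balanced} if every step $(L,\tau)$ occurs in it as often as
$(L,-\tau)$.

\begin{corollary}\label{cor:dichotomy}
For a dichotomy $f$ the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $f$ is realizable.
\item There is a real weighting for which all chains from $0$ to positive
  chambers have positive sum.
\item There is no balanced family of chains from $0$ to positive chambers.
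\item There is a real weighting such that, for every face $\sigma\ne0$, each
  chain from $\sigma$ to a positive chamber has a larger sum than each chain
  from $\sigma$ to a negative chamber.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $g(-\gamma)=-g(\gamma)$, condition ii) also gives negative sums for
negative chambers. So i) and ii) are equivalent by theorem \ref{thm:main}.

Choose one unknown for each pair of opposite steps. Then ii) is a system of
strict homogeneous inequalities with integer coefficients. By Gordan's theorem
it is unsolvable if and only if a non-trivial combination of its linear forms
with non-negative integer coefficients vanishes. Such a combination is a
balanced family. Thus ii) and iii) are equivalent.

Finally, a chain from $0$ consists of a step $(0,\sigma)$ followed by a chain
from $\sigma$, and the latter involves no step at the flat $0$. So ii) says
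that $-g(0,\sigma)$ strictly separates the two sets of sums in iv), for every
$\sigma\ne0$. Given iv), we can choose such a number for one face in each pair
$\pm\sigma$. Its negative then works for the other face.
\end{proof}

\begin{corollary}\label{cor:algorithm}
Realizability depends only on the sign vectors of the faces of $\AAA$ and on
the colours. It can be decided in time polynomial in the size of these data.
In particular, for dichotomies given by rational hyperplanes it is decidable,
and decidable in polynomial time when $d$ is fixed.
\end{corollary}

\begin{proof}
Chains, steps and opposite steps can all be read off from the sign vectors.
To avoid listing the chains, introduce an unknown $m(\sigma)$ for each face
and impose
\[
  m(0)=0,\qquad
  m(\tau)\le m(\sigma)+g(\spn\sigma,\tau+\spn\sigma)\ \text{ for }\sigma<\tau,
  \qquad m(C)\ge1\ \text{ if }f(C)=1.
\]
A solution satisfies ii), by summing along a chain. Conversely, scale a
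solution of ii) and let $m(\tau)$ be the least sum of steps along an
increasing sequence of faces from $0$ to $\tau$. If there are $N$ faces, this
linear program has $O(N^2)$ unknowns and constraints, with coefficients
$0,\pm1$. It can therefore be solved in polynomial time (cf.\ \cite{Sch}). For
fixed $d$, an arrangement of $n$ rational hyperplanes has $O(n^d)$ faces. They
can be listed in polynomial time by inserting the hyperplanes one by one and
testing sign vectors by linear programming.
\end{proof}

\begin{corollary}
Let $h$ be a real function which is defined on a union of chambers and has a
constant value $h(C)$ on each of them. Then
\[
  \inf_F\|F-h\|_{L^\infty}=\min_g\ \max_{C,\gamma}\,|g(\gamma)-h(C)|,
\]
where $F$ runs over networks, $g$ over real weightings, $C$ over these
chambers and $\gamma$ over the chains from $0$ to $C$.
\end{corollary}

\begin{proof}
Apply theorem \ref{thm:main} to the intervals $K_C=(h(C)-t,h(C)+t)$ for all
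$t>0$. The minimum is attained because it is the value of a linear program.
\end{proof}

\section{Dichotomies of the plane}

Let $d=2$. In this section the domain of $f$ is either the whole plane or a
bounded convex polygon whose side lines belong to $\AAA$. We draw $\AAA$ on
the unit sphere of $V$ and speak of \emph{lines}, \emph{edges} and
\emph{vertices}. Recall that $f(-C)=-f(C)$.

An edge is \emph{separating} if its two chambers have opposite colours. The
chambers around a vertex $p$ are its \emph{sectors}. Each sector $S$ has an
opposite sector $S^*$ at $p$, and similarly for edges. We call $p$
\emph{inner} if all its sectors are coloured. If the domain is the whole
plane, every vertex is inner, including those at infinity.

\begin{definition}
Let $H$ be a line through an inner vertex $p$, with edges $e,e^*$ at $p$. We
call $H$ \emph{strong at $p$} if $e$ and $e^*$ are both separating, and
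\emph{weak at $p$} if the four sectors adjacent to $e$ or $e^*$ have the same
colour. We write $H\prec H'$ if there is an inner vertex at which $H$ is weak
and $H'$ is strong.
\end{definition}

\begin{theorem}\label{thm:plane}
The dichotomy $f$ is realizable if and only if the following conditions hold.
\begin{enumerate}
\item Every line $H$ has a side $H^+$ which contains the positive chamber of
  each separating edge in $H$.
\item No inner vertex has both a pair of opposite positive sectors and a pair
  of opposite negative sectors.
\item The relation $\prec$ has no directed cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
We work out condition iv) of corollary \ref{cor:dichotomy}. At chambers it is
empty. Choose a side $H^+$ of each line and put $w_H=g(H,H^+)$. The two chains
from an edge in $H$ have sums $\pm w_H$. So the conditions at the edges force
(a). Choosing the sides as in (a), they become
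\begin{equation}\label{eq:edges}
  w_H>0\quad\text{if $H$ contains a separating edge.}
\end{equation}

Now let $p$ be a vertex. The unknowns $g(\spn p,\cdot)$ occur only in the
conditions at $p$ and $-p$, which are equivalent. Denote them by $y_S$ and
$y_e$, for the sectors $S$ and edges $e$ at $p$. The chains from $p$ to $S$
have sums $y_S$ and $y_e\pm w_H$, where $e\subseteq H$ is an edge of $S$ and
the sign is the side of $H$ containing $S$. The condition at $p$ asks for a
number $\kappa$ with $f(S)(\kappa+y)>0$ for all these sums $y$ and all
coloured $S$.

Suppose that $p$ is not inner. Its coloured sectors, if there are any, lie on
one side of a side line of the polygon. No two of them are opposite. Apart
from the two edges $e,e^*$ on that side line, no two opposite edges are both
adjacent to coloured sectors. These two edges give at most one inequality each,
on the independent quantities $\kappa+y_e$ and $\kappa-y_e$. All other
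unknowns can then be chosen separately, using \eqref{eq:edges}. Hence $p$
imposes no condition.

Suppose that $p$ is inner. If a chain to $S$ has sum $y$, the opposite chain
to $S^*$ has sum $-y$. The two inequalities together read
\[
  |y|<f(S)\kappa\quad\text{if }f(S)=f(S^*),\qquad\qquad
  f(S)y>|\kappa|\quad\text{if }f(S)\ne f(S^*).
\]
A suitable sign for $\kappa$ exists exactly when (b) holds at $p$. Assume this
and put $a_p=|\kappa|$. As the inequalities are strict, we may assume $a_p>0$.
They now say $y\in I(S)$, where
\[
  I(S)=\begin{cases}
    (-a_p,a_p)&\text{if }f(S)=f(S^*),\\
    (a_p,\infty)&\text{if }f(S)=1,\ f(S^*)=-1,\\
    (-\infty,-a_p)&\text{if }f(S)=-1,\ f(S^*)=1.
  \end{cases}
\]
The $y_S$ can always be chosen. Let $e\subseteq H$ be an edge at $p$, with
sectors $S^+\subseteq H^+$ and $S^-$. Then $y_e$ can be chosen if and only if
\[
  2w_H\in I(S^+)-I(S^-).
\]
If the intervals are equal and unbounded, this is no condition. If exactly one
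is bounded, then exactly one of $e,e^*$ is separating. In that case (a) shows
that $I(S^+)$ lies to the right of $I(S^-)$, and the condition is
\eqref{eq:edges}. By (b), both intervals are bounded precisely when $H$ is
weak at $p$. By (a), they are unbounded and different precisely when $H$ is
strong at $p$, and then $I(S^+)=(a_p,\infty)$. The remaining conditions are
thus
\begin{equation}\label{eq:vertices}
  |w_H|<a_p\ \text{ if $H$ is weak at $p$},\qquad\qquad
  w_H>a_p\ \text{ if $H$ is strong at $p$}.
\end{equation}
They imply $|w_H|<|w_{H'}|$ for $H\prec H'$, and hence (c). Conversely, given
(c), choose positive numbers $w_H$ which increase along $\prec$. Then
\eqref{eq:edges} holds, and every inner vertex admits a number $a_p>0$
satisfying \eqref{eq:vertices}.
\end{proof}

\begin{remark}
Failures of (a) correspond to the XOR-situation and, for the line at infinity,
to the XOR-at-infinity of \cite{BKP}. Failures of (b) and (c) correspond to
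the XOR-bow-tie and the critical cycle. The new assertion is sufficiency. If
only two lines pass through each inner vertex, then $\prec$ is empty and (a)
implies (b). This recovers the case treated in \cite{Gi}.
\end{remark}

\section{Linear systems in dimension three}

In the plane, a flat of codimension two is a single point, and its unknowns
can be eliminated there. In space it is a line, and its unknowns are shared by
all edges on this line.

\begin{example}
Let the planes $\{h_1=0\}$ and $\{h_2=0\}$ in $\RR^3$ meet in a line $L$.
Suppose that $f=\sgn h_1$ near one point of $L$ and $f=\sgn h_2$ near another.
Take a chamber $\tau$ of $\AAA_L$ on which $h_1>0>h_2$. Condition iv) requires
$g(L,\tau)>g(L,-\tau)$ near the first point and the reverse inequality near
the second. So $f$ is not realizable. This happens for suitable unions of two
disjoint tetrahedra, and it persists under small perturbations of their
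vertices.
\end{example}

The same mechanism produces arbitrary linear conditions.

\begin{theorem}\label{thm:three}
Let $\Sigma$ be a finite system of strict homogeneous linear inequalities with
integer coefficients, of binary length $N$. There is a dichotomy of all of
$\RR^3$, defined by $O(N)$ planes and with bounded positive region, which is
realizable if and only if $\Sigma$ has a solution in positive numbers.
\end{theorem}

\begin{proof}
We first normalize $\Sigma$. Write each inequality as $\sum a_ix_i>\sum b_ix_i$
with $a_i,b_i\ge0$. If one side is zero, the inequality can be dropped or
replaced by $x_1>x_1$. Otherwise compute both sides by additions, using
repeated doubling. For each addition $z'+z''$ introduce a positive unknown
$z$, with $z<z'+z''$ on the left side and $z>z'+z''$ on the right side, and
compare the two final unknowns. This preserves solvability.

Next, replace each $x>y+z$ by $x>x'$, $x'>y'+z'$, $y'>y$, $z'>z$ with new
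unknowns, and likewise with all signs reversed. Finally, replace each $x>y$ by
$x>x'>x''>y$. We obtain $O(N)$ inequalities. Each has two or three distinct
unknowns, any two share at most one unknown, and those with three unknowns are
pairwise disjoint. We can therefore choose distinct planes $H_i=\{h_i=0\}$ in
$\RR^3$, one for each unknown, such that the planes of each inequality meet in
a line $L$ contained in no other $H_i$. Indeed, take each triple from its own
pencil and make all choices generically.

We now define the dichotomy. Fix one of the lines $L$. In each $H_i\supseteq L$
choose a half-plane bounded by $L$. Let $W_i\subseteq\{h_i<0\}$ and
$W_i'\subseteq\{h_i>0\}$ be thin open wedges with edge $L$, adjacent to this
half-plane. We take them so thin that the wedges and their reflections in $L$
are pairwise disjoint. Their other bounding planes, called \emph{outer
planes}, are chosen to differ from all $H_j$ and to contain none of the other
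lines. List the wedges at $L$ as follows, numbering the unknowns of the
inequality by $1,2,3$:
\[
\begin{array}{l@{\qquad}l}
  x_1>x_2:     & W_1,\ W_2,\ W_2',\ W_1',\\
  x_1>x_2+x_3: & W_1,\ W_2,\ W_2',\ W_3,\ W_3',\ W_1',\\
  x_1<x_2+x_3: & W_2,\ W_1,\ W_3,\ W_2',\ W_1',\ W_3'.
\end{array}
\]
The $x_i$ involved are positive and satisfy the inequality if and only if
\begin{equation}\label{eq:list}
  \text{there are numbers $u(W)$, strictly increasing along the list, with }
  u(W_i')-u(W_i)=x_i.
\end{equation}
The ``if'' part and the first two cases are immediate. In the third case,
choose $0<\alpha<\min(x_1,x_2)$ and $0<\beta<\min(x_1,x_3)$ with
$\alpha+\beta>x_1$, and put $u(W_1)=0$, $u(W_2')=\alpha$, $u(W_3)=x_1-\beta$.

For each proper non-empty final segment of the list, choose a small open cube
$B$ centred on $L$. Inside $B$, colour the wedges of this segment positive. Do
this for all lines, and colour the rest of $\RR^3$ negative. We choose the
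centres and the directions of the cubes generically, and the cubes small.
Then their closures have disjoint convex open neighbourhoods $U_B$ such that,
among all planes used, $U_B$ meets only the planes through its line $L$ and the
facet planes of $B$.

Suppose that a network $F$ realizes this dichotomy. Let $x_i/2$ be the total
coefficient of $\sgn h_i$ in $F$. Let $F_L$ be the sum of the units whose
planes contain $L$, and let $u(W_i)$ and $u(W_i')$ be the limits of $F_L$ on
the two sides of the chosen half-plane in $H_i$. Their difference is $x_i$.
Near all but finitely many points of $L$, the function $F-F_L$ is constant.
Hence each cube forces the values $u(W)$ on its final segment to exceed the
earlier ones. So \eqref{eq:list} holds at every line, and the system has a
positive solution.

Conversely, take a positive solution and choose numbers as in \eqref{eq:list}.
Adding a constant, we may assume $u(W)>0$. Let $G_L$ be equal to $u(W)$ on
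each wedge $W$ at $L$, to $-u(W)$ on its reflection, and to zero elsewhere.
This is an odd step function on the circle of directions normal to $L$.
Removing its jumps by multiples of sign functions leaves an odd constant,
which is zero. Thus
\[
  G_L=\sum_{H_i\supseteq L}\frac{x_i}{2}\sgn h_i+A_L,
\]
where the network $A_L$ uses only the outer planes at $L$. For a cube $B$, let
$D_B(x)$ be the number of its facet planes which separate $x$ from $B$. This
is a network as well. Put
\[
  F_0=\sum_i\frac{x_i}{2}\sgn h_i+\sum_LA_L-M\sum_BD_B.
\]
We choose $M$ so large that $F_0\le-1$ outside the cubes and $G_L-M\le-1$ for
all $L$. On $U_B$ we have $F_0=G_L-MD_B+c_B$ with a constant $c_B$. Let
$t_B>0$ strictly separate the values $u(W)$ on the final segment of $B$ from
the earlier ones. Let $\chi_B:\RR^3\to[0,1]$ be continuous, equal to $1$ on
$B$, and compactly supported in $U_B$. Consider
\[
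  \Phi=F_0-\sum_B(c_B+t_B)\chi_B.
\]
On $B$ it equals $G_L-t_B$, which has the required signs. On $U_B\setminus B$
it is a convex combination of $F_0$ and $G_L-MD_B-t_B$, and outside the $U_B$
it equals $F_0$. Hence $\Phi\le-1$ outside the cubes, and $f\Phi$ has a
positive lower bound at generic points. The function $\Phi-F_0$ is continuous
with compact support in $\RR^3$, so it extends to a function on
$V\setminus\{0\}$ which is odd along $0$. Approximating it by lemma
\ref{lem:odd} gives a network realizing $f$.
\end{proof}

\section{From weightings to sums of odd functions}\label{sec:sum}

It remains to prove theorem \ref{thm:sum}. For every flat $L$ we average the
chain sums of $\AAA_L$ by a partition of unity. We then subtract the
contributions of all larger flats, and show that the remainder is continuous
away from $L$. The subtraction of local models which are invariant along a
subspace, ordered by the dimension of that subspace, is used for tropical
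cycles in \cite[Section 7]{AHR}.

Let $L\ne V$ be a flat. The open stars of the faces $\tau\ne L$ of $\AAA_L$
induce a finite open cover of the unit sphere of $V/L$. Choose a subordinate
partition of unity and pull it back to $V\setminus L$. We obtain continuous
functions $\lambda_{L,\tau}\ge0$ with sum $1$, invariant under positive
scaling and under translation by $L$. The support of $\lambda_{L,\tau}$ in
$V\setminus L$ is contained in $\St(\tau)$. Replacing $\lambda_{L,\tau}(x)$ by
its average with $\lambda_{L,-\tau}(-x)$, we may assume
\begin{equation}\label{eq:symmetry}
  \lambda_{L,-\tau}(-x)=\lambda_{L,\tau}(x).
\end{equation}

Fix a weighting $g$. By descending induction on $\dim L$ we define a function
$\Phi_L$ on the union of the chambers of $\AAA_L$. We set $\Phi_V=0$ and
\begin{equation}\label{eq:recursion}
  \Phi_L(x):=\sum_{\tau\ne L}\lambda_{L,\tau}(x)
  \big(g(L,\tau)+\Phi_{\spn\tau}(x)\big).
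\end{equation}
This makes sense because $\spn\tau\supsetneq L$ and
$\AAA_{\spn\tau}\subseteq\AAA_L$.

\begin{lemma}\label{lem:hull}
If $x$ lies in a chamber $C$ of $\AAA_L$, then $\Phi_L(x)$ is a convex
combination of sums of chains from $L$ to $C$ in $\AAA_L$.
\end{lemma}

\begin{proof}
For $L=V$ the only chain has length zero and sum zero. Let $L\ne V$ and
suppose $\lambda_{L,\tau}(x)>0$. Then $x\in\St(\tau)$, so $\tau\le C$. By
induction, $\Phi_{\spn\tau}(x)$ is a convex combination of sums of chains from
$\spn\tau$ to $C+\spn\tau$ in $\AAA_{\spn\tau}$. Under \eqref{eq:localization}
these correspond to chains from $\tau$ to $C$ in $\AAA_L$ with the same steps.
Putting $L$ in front adds the step $(L,\tau)$. So each bracket which occurs in
\eqref{eq:recursion} with positive coefficient is a convex combination of the
required kind, and hence so is $\Phi_L(x)$.
\end{proof}

\begin{proposition}\label{pro:decomposition}
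There are functions $\varphi_M$, odd along $M$, for the flats $M\ne V$, such
that for every flat $L$ we have
\[
  \Phi_L=\sum_{L\subseteq M\ne V}\varphi_M
\]
on the chambers of $\AAA_L$.
\end{proposition}

\begin{proof}
For $L=V$ both sides vanish. Let $L\ne V$, and assume that the $\varphi_M$ are
defined and the formula holds for all larger flats. On the chambers of
$\AAA_L$ put
\[
  \varphi_L:=\Phi_L-\sum_{L\subsetneq M\ne V}\varphi_M.
\]
We have to show that this extends to a function which is odd along $L$. Insert
the formula for $\Phi_{\spn\tau}$ into \eqref{eq:recursion}. Since the
$\lambda_{L,\tau}$ sum to $1$, we obtain
\begin{equation}\label{eq:remainder}
  \varphi_L(x)=\sum_{\tau\ne L}\lambda_{L,\tau}(x)
  \Big(g(L,\tau)-\sum_{\substack{M\supsetneq L\\ M\not\supseteq\tau}}
  \varphi_M(x)\Big).
\end{equation}
A flat $M$ in the inner sum lies in some hyperplane of $\AAA_L$ which does not
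contain $\tau$. This hyperplane does not meet $\St(\tau)$, so $\varphi_M$ is
defined and continuous on $\St(\tau)$. As the support of $\lambda_{L,\tau}$
lies in this open set, each summand in \eqref{eq:remainder} extends by zero to
a continuous function on $V\setminus L$.

All summands are invariant under positive scaling and under translation by
$L$. By \eqref{eq:symmetry} and the oddness of $g$ and the $\varphi_M$, the
summand for $-\tau$ at $-x$ is the negative of the summand for $\tau$ at $x$.
Hence $\varphi_L$ is odd along $L$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sum}]
Take $L=0$. Proposition \ref{pro:decomposition} gives
$\Phi_0=\sum_{M\ne V}\varphi_M$, and lemma \ref{lem:hull} gives
$\Phi_0(x)\in P_g(C)$ for $x\in C$.
\end{proof}

\end{document}
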